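# Stability and area-minimization of generalized Lawson–Osserman cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu, Yang and Zhang constructed minimal graphical cones of types $(n,p,k)$, divided them into Types (I) and (II), and asked which are area-minimizing. Minimization was known only for $k=2$. We prove that the standard cone of a given type is area-minimizing if and only if it is of Type (I). An arbitrary cone of the family is stable if and only if it is of Type (I). However, for $n\ge7$ and all large even $k$, there are also strictly stable cones of type $(n,p,k)$ that are not minimizing. As a consequence of the first result, the Dirichlet problem with the boundary values of a standard cone has exactly one solution in Type (I), whereas it has infinitely many in Type (II).

## 1. Introduction

### The cones

Let $\pi:S^n\to P^p$ be a Hopf fibration, so that $(n,p)$ is $(2l+1,2l)$, $(4l+3,4l)$ or $(15,8)$. Give $P$ the submersion metric. For an even integer $k\ge2$ put
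$$q=n-p,\qquad \mu=k(k+n-1),\qquad \lambda^2=\mu/p .$$

An *LOMSE of type $(n,p,k)$* is a map $f=i\circ\pi:S^n\to S^m$, where $i$ is a minimal isometric immersion of $P$ with its metric multiplied by $\lambda^2$. By the structure theorem of [XYZ1], this is equivalent to the definition given there. Define $c,s>0$ by
$$c^2=\frac{q\mu}{n(\mu-p)},\qquad s^2=1-c^2=\frac{p(\mu-n)}{n(\mu-p)}. \tag{1}$$
Then $X(x)=(cx,sf(x))$ embeds $S^n$ as a minimal submanifold $M_f$ of the unit sphere. The cone $\mathbf C_f$ over $M_f$ is the graph of the Lipschitz map $y\mapsto (s/c)|y|f(y/|y|)$.

The types are divided as follows.

* **Type (I):** $(3,2,2)$, $(5,4,2)$, $(5,4,4)$, and all types with $n\ge7$.
* **Type (II):** $(3,2,k)$ with $k\ge4$, and $(5,4,k)$ with $k\ge6$.

Let $V=V_k$ be the $\mu$-eigenspace of the Laplacian of $P$. The *standard* LOMSE $f_0:S^n\to V$ has as components a suitably normalized orthonormal basis of $V$. Following do Carmo and Wallach [dCW], put
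$$\mathcal U=\operatorname{span}\{f_0(x)\otimes f_0(x),\ df_0(\xi)\otimes df_0(\xi):x\in S^n,\ \xi\in TS^n\},$$
$$\mathcal L=\{Q\in\operatorname{Sym}(V):Q>0,\ Q-I\perp\mathcal U\}.$$
For $Q\in\mathcal L$, the map $f_Q=Q^{1/2}f_0$ has unit length and induces the same metric as $f_0$. Its components are eigenfunctions, so by Takahashi's theorem it is an LOMSE of the same type.

Throughout, *area-minimizing* refers to integral currents.

### Previous results

The cones of types $(3,2,2)$, $(7,4,2)$ and $(15,8,2)$ are those of Lawson and Osserman [LO].

* Harvey and Lawson [HL] calibrated the first of these. Xu, Yang and Zhang [XYZ2] proved that every cone with $k=2$ is area-minimizing.
* In Type (II), the Dirichlet problem with boundary values $(s/c)f$ has infinitely many analytic solutions, and $\mathbf C_f$ is not minimizing [XYZ1].
* Nie and Zhang [NZ] proved that all Type (II) cones are unstable. For Type (I) they proved stability and local minimization within the class of submanifolds $\{(rx,\rho(r)f(x))\}$.

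The minimization question is posed in the introduction of [XYZ1]. Zhang [Z, §§3–4] asks whether the restricted results for Type (I) extend to arbitrary competitors. To my knowledge, neither stability nor minimization was known for any of these cones with $k>2$.

### New results

**Theorem A.** *The standard cone of type $(n,p,k)$ is area-minimizing if and only if it is of Type (I). If $n\ge7$, then $\mathbf C_{f_Q}$ is area-minimizing for all $Q\in\mathcal L$ sufficiently close to $I$.*

**Theorem B.** *For every LOMSE $f$, the cone $\mathbf C_f$ is stable if and only if it is of Type (I). If $n\ge7$, it is strictly stable. If $n\le5$, it is area-minimizing if and only if it is of Type (I).*

The word "standard" cannot be dropped from Theorem A.

**Theorem C.** *Fix $(n,p)$ with $n\ge7$. For every sufficiently large even $k$, the family $\{\mathbf C_{f_Q}:Q\in\mathcal L\}$ contains cones that are not area-minimizing. It also contains uncountably many pairwise noncongruent area-minimizing cones.*

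This family is connected, and its members are strictly stable and intrinsically isometric to one another.

**Corollary D.** *Let $f$ be standard and of Type (I), or more generally let $\mathbf C_f$ be area-minimizing. Then the cone is the only stationary Lipschitz graph over the unit ball with boundary values $(s/c)f$. In particular, this Dirichlet problem has no smooth solution.*

For $n\ge7$ we do not determine the exact set of minimizing $Q\in\mathcal L$.

For $n\ge 7$ we use Lawlor's method [L], with curvature and normal-radius estimates that are uniform in $k$. Lawlor's criterion fails for $(5,4,4)$. There we build a calibration around the 7-dimensional ruled submanifold considered in [NZ]. Theorem C uses an averaging argument to bring two oppositely oriented sheets close together.

### Standard facts

Let $\ell_x$ be the linear span of the fibre through $x$, and let $H_x=\ell_x^\perp$ be the horizontal space. We use the following facts about Hopf fibrations and rank one symmetric spaces (see [B]).

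1. The fibres are totally geodesic, and $P$ has sectional curvature at least $1$. For a unit vertical vector $v$, O'Neill's tensor $J_v\varepsilon=(\nabla_\varepsilon v)^H$ is an isometry of $H_x$.
2. The connected group $G=U(l+1)$, $Sp(l+1)$ or $Spin(9)$ preserves the fibration and is transitive on $S^n$. The stabilizer $G_x$ is transitive on the unit sphere of $H_x$.
3. $V_k$ is an irreducible real $G$-module, $f_0$ is equivariant, and $\dim V_k\asymp k^{p-1}$ as $k\to\infty$ through even integers.

Norms of matrices are Hilbert–Schmidt norms, except that $\|\cdot\|$ is the operator norm.

## 2. The curvature of the link

In this section $f=i\circ\pi$ is any LOMSE. Let $B$ be the second fundamental form of $i$ in $S^m$, with shape operators $B^\eta$.

**Lemma 1.** $|B^\eta|^2\le p(1-\lambda^{-2})|\eta|^2$.

*Proof.* Let $|\eta|=1$, and diagonalize $B^\eta$, with eigenvalues $b_j$. The Gauss equation gives $\langle B_{jj},B_{ll}\rangle\ge-(1-\lambda^{-2})$ for $j\ne l$. Since $\sum B_{jj}=0$ and $\sum b_j=0$,
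$$\Big(\sum b_j^2\Big)^2\le\Big|\sum b_jB_{jj}\Big|^2=-\sum_{j<l}(b_j-b_l)^2\langle B_{jj},B_{ll}\rangle\le(1-\lambda^{-2})\,p\sum b_j^2 .\qquad\square$$

For $\varepsilon\in H_x$ write $\hat\varepsilon=df_x(\varepsilon)/\lambda$. Put $\sigma_0^2=c^2+\lambda^2s^2=\mu/n$. The tangent space of $M_f$ is spanned by the vectors $(v,0)$ with $v$ vertical and $(c\varepsilon,\lambda s\hat\varepsilon)/\sigma_0$ with $\varepsilon$ horizontal. Its normal vectors in the sphere are
$$\nu=y\,(-sx,cf)+\sigma_0^{-1}(-\lambda sw,c\hat w)+(0,\eta),$$
where $y\in\mathbb R$, $w\in H_x$, and $\eta$ is normal to $i$. We have $|\nu|^2=y^2+|w|^2+|\eta|^2$.

**Lemma 2.** *The shape operators of $M_f$ satisfy*
$$|A^\nu|^2=n\Big(1-\frac n\mu\Big)\left[y^2+\frac{2q}{\mu-p}|w|^2+\frac{|B^\eta|^2}{p(1-\lambda^{-2})}\right]. \tag{2}$$
*In particular, $\max_{|\nu|=1}|A^\nu|^2=n(1-n/\mu)<n$.*

*Proof.* The Hessian of the vector-valued function $f$ on the round sphere is
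$$\nabla df(v,v')=0,\qquad \nabla df(v,\varepsilon)=-\lambda\widehat{J_v\varepsilon},\qquad \nabla df(\varepsilon,\varepsilon')=\lambda^2\big(B(\hat\varepsilon,\hat\varepsilon')-\langle\varepsilon,\varepsilon'\rangle f\big).$$
The Hessian of $x$ is $-\langle\cdot,\cdot\rangle x$. So the vertical, mixed and horizontal blocks of $A^\nu$ are
$$\frac sc\,y\,I_q,\qquad -\frac{\lambda s}{\sigma_0^2}\langle J_v\varepsilon,w\rangle,\qquad -\frac{qs}{pc}\,y\,I_p+\frac{ns}{p}B^\eta .$$
Since $B^\eta$ is trace-free,
$$|A^\nu|^2=\frac{nqs^2}{pc^2}y^2+\frac{2q\lambda^2s^2}{\sigma_0^4}|w|^2+\frac{n^2s^2}{p^2}|B^\eta|^2 .$$
Substituting (1) gives (2). The last assertion follows from Lemma 1 and $\mu-p\ge 2(n+1)-p>2q$. $\square$

Let $R$ be the distance to the vertex, and let $\xi$ be a normal field with compact support in $\mathbf C_f\setminus\{0\}$. By Lemma 2 and the radial Hardy inequality, the second variation of area along $\xi$ is at least
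$$\int (\partial_R|\xi|)^2-n\frac{|\xi|^2}{R^2}\ \ge\ \Big(\frac{(n-1)^2}4-n\Big)\int\frac{|\xi|^2}{R^2}. \tag{3}$$
Hence **every $\mathbf C_f$ with $n\ge7$ is strictly stable.**

## 3. Minimization for $n\ge7$

We use the calibration principle in the following form.

**Lemma 3.** *Let $M^n$ be a closed oriented submanifold of the unit sphere. Suppose $\tau$ is a Lipschitz $n$-form on the ambient Euclidean space with $|d\tau|\le1$ almost everywhere and $\tau|_M=\mathrm{vol}_M/(n+1)$. Then the cone over $M$ is area-minimizing.*

*Proof.* The mollifications $\tau_\epsilon$ satisfy $|d\tau_\epsilon|\le1$. If $T$ has compact support and $\partial T=[M]$, then
$$\mathbf M(T)\ge T(d\tau_\epsilon)=\int_M\tau_\epsilon\longrightarrow \frac{\operatorname{Vol}(M)}{n+1}.$$
The limit is the mass of the truncated cone. $\square$

A *double normal* of $M$ is a pair $X\ne X'$ in $M$ such that $X-X'$ is orthogonal to both $T_XM$ and $T_{X'}M$. The next proposition is a case of Lawlor's criterion, modelled on $S^1\times S^{n-1}$. We prove it with an explicit profile, a power of the volume function, in the spirit of Lawson [La].

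**Proposition 4.** *Let $n\ge7$, and let $M^n$ be a closed oriented embedded minimal submanifold of a unit sphere. Suppose that $|A^\nu|^2<n$ for all unit normals $\nu$, and that $\langle X,X'\rangle<1-2/n$ for all double normals. Then the cone over $M$ is area-minimizing.*

*Proof.* Put $\beta=\sqrt{n-1}$ and $\delta_0=\operatorname{arccot}\beta$. Then $\sin^2\delta_0=1/n$ and $\cos2\delta_0=1-2/n$.

*Step 1: the closed tube of radius $\delta_0$ is embedded.* Since $A^\nu$ is trace-free, $\|A^\nu\|<\beta$. So the normal exponential map is a local diffeomorphism at all normal vectors of length at most $\delta_0$.

Suppose it is not injective there. Among pairs of distinct vectors with a common image, choose one that minimizes the larger of the two lengths. This is possible by compactness and local injectivity. The two geodesics have equal length and meet at angle $\pi$, since otherwise moving their common endpoint would decrease the larger length. Their feet therefore form a double normal at distance at most $2\delta_0$. This contradicts the hypothesis.

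*Step 2: the Jacobian.* For $0<t<1/\beta$ we claim that
$$\det(I-tA^\nu)\ge(1-\beta t)(1+t/\beta)^{n-1}.$$
Let $\chi$ be the quadratic polynomial that agrees with $a\mapsto\log(1-ta)$ at $\beta$, and to first order at $-1/\beta$. The second and third derivatives of $\log(1-ta)$ are negative. So $\chi$ has negative leading coefficient, and $\log(1-ta)\ge\chi(a)$ for $a\le\beta$. The eigenvalues $a_j$ of $A^\nu$ satisfy $\sum a_j=0$ and $\sum a_j^2\le n$. Hence $\sum\chi(a_j)\ge\chi(\beta)+(n-1)\chi(-1/\beta)$, which proves the claim.

Equivalently, for $0\le\delta\le\delta_0$ we have $\det(\cos\delta\, I-\sin\delta\,A^\nu)\ge W(\delta)$, where $W\geq 0$ is given by
$$W^2=y\Big(\frac{n-y}{n-1}\Big)^{n-1},\qquad y=n\sin^2(\delta_0-\delta)\in[0,1].$$

*Step 3: the form.* Write the points of the cone over the tube as $z=R(\cos\delta\,X+\sin\delta\,\nu)$, and put $\Pi(z)=X$. On this cone define
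$$\tau=\frac{R^{n+1}}{n+1}\,W(\delta)^{5/2}\,\Pi^*\mathrm{vol}_M,$$
and set $\tau=0$ elsewhere. The coefficients are homogeneous of degree one and $W(\delta_0)=0$, so $\tau$ is Lipschitz. Also $W(0)=1$.

By Step 2, $|\Pi^*\mathrm{vol}_M|\le R^{-n}W^{-1}$. Since $(W'/W)^2=n^2(1-y)^2/(y(n-y))$, we obtain
$$|d\tau|^2\le\Phi(y):=W^3\Big(1+b\,\frac{(1-y)^2}{y(n-y)}\Big),\qquad b=\frac{25n^2}{4(n+1)^2}.$$
Differentiation gives
$$\frac{\Phi'}{\Phi}=\frac{1-y}{y(n-y)}\left[\frac{3n}2-\frac{b\,(n+(n-2)y)}{y(n-y)+b(1-y)^2}\right].$$
The bracket has the sign of
$$1+\Big(\frac{3n}b+\frac4n-8\Big)y+\Big(3-\frac3b\Big)y^2 .$$
For $n\ge7$ we have
$$\frac{3n}b+\frac4n=\frac{12n+24+112/n}{25}\ge\frac{124}{25},\qquad 3-\frac3b\ge3-\frac{768}{1225}>\Big(\frac{38}{25}\Big)^2 .$$
So the quadratic is at least $(1-\frac{38}{25}y)^2\ge0$. Thus $\Phi\le\Phi(1)=1$, and Lemma 3 applies. $\square$

Symmetry lets us control the double normals by curvature alone, with no estimates on zonal functions.

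**Proposition 5.** *If $n\ge7$ and $f=f_0$, then every double normal of $M_f$ satisfies $\langle X,X'\rangle<1-2/n$.*

*Proof.* Let $X=X(x)$, $X'=X(x')$ and $K=\langle X,X'\rangle$. If $x'\in\ell_x$, then orthogonality to the vertical vectors forces $x'=-x$. In that case $K=1-2c^2<1-2/n$ by (1).

Now let $x'\notin\ell_x$. The orbit $G_x\cdot x'$ projects onto a sphere in $H_x$, so it has dimension at least $e=p-1$. The function $\langle X,\cdot\rangle$ on $M_f$ is $G_x$-invariant and critical at $X'$. It is therefore critical along the whole orbit, and its Hessian at $X'$ has nullity at least $e$.

Write $X=KX'+\nu$, where $\nu$ is normal at $X'$ and $|\nu|^2=1-K^2$. The Hessian is $A^\nu-KI$. So the trace-free operator $A^\nu$ has the eigenvalue $K$ with multiplicity at least $e$, and
$$|A^\nu|^2\ge eK^2+\frac{e^2K^2}{n-e}=\frac{ne}{n-e}K^2. \tag{4}$$
With Lemma 2 this gives $K^2\le1-e/n$. If $p\ge6$, the right side is less than $(1-2/n)^2$, and we are done.

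The only remaining case is $(n,p)=(7,4)$, where $P$ is a 4-sphere. The isotropy group acts as $SO(4)$, hence irreducibly on the 9-dimensional space of trace-free symmetric tensors. By Schur's lemma and the Gauss equation,
$$|B^\eta|^2\le\tfrac19|B|^2|\eta|^2\le\tfrac43(1-\lambda^{-2})|\eta|^2 .$$
Also $2q/(\mu-p)\le\frac12$, since $\mu\ge16$. So (2) gives $|A^\nu|^2\le\frac72(1-K^2+y^2)$.

Put $a=1-\langle x,x'\rangle\ge0$ and $a'=1-\langle f(x),f(x')\rangle\ge0$. Then $y=cs(a-a')$ and $1-K=c^2a+s^2a'$. Since $c^2,s^2\in[\frac37,\frac47]$, it follows that $y^2\le\frac43(1-K)^2$. Now (4) yields
$$\tfrac52K^2\le1+\tfrac43(1-K)^2 .$$
For $\frac57\le K\le1$, the left side is at least $\frac{125}{98}$ and the right side is at most $\frac{163}{147}<\frac{125}{98}$. Hence $K<\frac57$. $\square$

The conclusion of Proposition 5 persists for $f_Q$ with $Q$ near $I$. Indeed, as $Q\to I$ the embeddings converge smoothly. The two ends of a double normal cannot come together, because short chords are almost tangent. So double normals subconverge to double normals of $M_{f_0}$.

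Lemma 2 and Proposition 4 now prove **Theorem A for $n\ge7$.**

## 4. The type $(5,4,4)$

Here $P=\mathbb{CP}^2$, $\mu=32$, $\lambda^2=8$ and $c^2=8/35$. Lemma 2 gives $\max|A^\nu|^2=135/32$. This exceeds $(n-1)^2/4=4$, the largest value that Lawlor's criterion allows, so a different construction is needed. In §§4.1–4.4, $f=i\circ\pi$ is standard.

### 4.1. The standard immersion

Let $a,a'\in P$ have distance $d\in(0,\pi/2]$, and put $S=\sin^2d$. The zonal function $Z=\langle i(a),i(a')\rangle$ is the regular solution of $Z''+(3\cot d-\tan d)Z'+32Z=0$ with $Z(0)=1$. Thus
$$Z=1-4S+\tfrac{10}3S^2=\tfrac13+\tfrac23(1-S)(1-5S). \tag{5}$$

Let $\pi(x)=a$, and choose a unit $\varepsilon\in H_x$ with $\pi(\cos d\,x+\sin d\,\varepsilon)=a'$. Differentiating $Z$ in $a$ shows that the component of $i(a')$ tangent to $i$ at $a$ is $-Z'(d)\hat\varepsilon/\lambda$. Therefore
$$i(a')=Zf(x)+\lambda\zeta\sin d\cos d\;\hat\varepsilon+f^\perp,\qquad\zeta=1-\tfrac53S, \tag{6}$$
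where $f^\perp$ is normal to $i$ at $a$ and
$$|f^\perp|^2=1-Z^2-8S(1-S)\zeta^2=S^2\big(12-\tfrac{100}9S(2-S)\big)\le16S^2. \tag{7}$$
As $d\to0$ we have $f^\perp=4d^2B(\hat\varepsilon,\hat\varepsilon)+O(d^3)$. Hence $|B(v,v)|^2=\frac34$ for unit $v$.

The trace-free symmetric tensors split into two inequivalent irreducible $U(2)$-modules, the $J$-invariant and the $J$-anti-invariant tensors. On these, $B^*B$ acts by scalars $\beta_1$ and $\beta_2$. The two components of $v\otimes v-\frac14I$ have squared norms $\frac14$ and $\frac12$. The symmetrization of $v\otimes Jv$ is anti-invariant and has squared norm $\frac12$.

The value of $|B(v,v)|^2$ and the Gauss equation for a complex line, which has curvature $4/\lambda^2=\frac12$, give
$$\tfrac14\beta_1+\tfrac12\beta_2=\tfrac34,\qquad 1+\tfrac14\beta_1-\beta_2=\tfrac12 .$$
So $\beta_1=\frac43$ and $\beta_2=\frac56$, and
$$|B^\eta|^2\le\tfrac43|\eta|^2. \tag{8}$$

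### 4.2. A ruled submanifold

Let
$$N=\{Y=(rx,\rho f(x)):x\in S^5,\ r\ge0,\ \rho>0\}.$$
We regard $N$ as an open subset of the vector bundle over $P$ with fibres $L_a=\ell_x\oplus\mathbb Rf(x)$, where $a=\pi(x)$. It is a smoothly immersed 7-manifold, also along $r=0$. Put
$$r=R\sin\alpha,\qquad \rho=R\cos\alpha,\qquad\sigma^2=r^2+8\rho^2,\qquad N_0=\{Y\in N:\sin^2\alpha\le\tfrac47\}.$$

At a point with $R=1$, an orthonormal tangent frame is
$$Y,\qquad e_\alpha=(\rho x,-rf),\qquad e_0=(Jx,0),\qquad e_j=(r\varepsilon_j,\lambda\rho\hat\varepsilon_j)/\sigma\quad(1\le j\le4),$$
where $(\varepsilon_j)$ is an orthonormal basis of $H_x$. The normal vectors are
$$\nu=(-\lambda\rho w/\sigma,\ r\hat w/\sigma+\eta),\qquad|\nu|^2=|w|^2+|\eta|^2 .$$
Differentiating the frame shows that, up to symmetry, the only nonzero entries of the shape operator $\mathcal A=\mathcal A^\nu$ of $N$ are
$$\mathcal A(e_\alpha,e_j)=-\frac{\lambda}{\sigma^2}\langle\varepsilon_j,w\rangle,\qquad\mathcal A(e_0,e_j)=-\frac{\lambda\rho}{\sigma^2}\langle J\varepsilon_j,w\rangle,\qquad\mathcal A(e_j,e_l)=\frac{8\rho}{\sigma^2}B^\eta_{jl}.$$
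In particular $\operatorname{tr}\mathcal A=0$.

On $N_0\cap\{R=1\}$ we have $\rho^2\ge\frac37$, so $\sigma^2=1+7\rho^2\ge4$ and $\rho^2/\sigma^4\le\frac3{112}$. By (8),
$$|\mathcal A|^2+|\mathcal Ae_\alpha|^2=\frac{24+16\rho^2}{\sigma^4}|w|^2+\frac{64\rho^2}{\sigma^4}|B^\eta|^2\le\frac{27}{14}|w|^2+\frac{16}7|\eta|^2\le\kappa^2,$$
where $t=|\nu|$ and $\kappa=4t/\sqrt7$.

Suppose $t^2\le\frac17$, so that $\kappa\le\frac47$. Put $\phi=\sum_{j\ge2}\kappa^{j-2}/j\ge\frac12$. Then
$$-\log\det(I-\mathcal A)=\sum_{j\ge2}\frac{\operatorname{tr}\mathcal A^j}{j}\le\phi|\mathcal A|^2,\qquad \tfrac12\log(1+|\mathcal Ae_\alpha|^2)\le\phi|\mathcal Ae_\alpha|^2 .$$
The sum of the right sides is at most $\phi\kappa^2=-\log(1-\kappa)-\kappa$. Hence
$$\frac{\det(I-\mathcal A)^2}{1+|\mathcal Ae_\alpha|^2}\ge(1-\kappa)^2e^{2\kappa}=\sum_{j\ge0}\frac{2^{j-2}(j-1)(j-4)}{j!}\kappa^j\ge1-\kappa^2-\kappa^3. \tag{9}$$

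### 4.3. An embedded tube

**Lemma 6.** *The map $(Y,\nu)\mapsto Y+\nu$ is an injective local diffeomorphism on $\{Y\in N_0,\ |\nu|^2\le|Y|^2/7\}$.*

*Proof.* It is a local diffeomorphism because $\|\mathcal A\|<1$.

Suppose $z=Y+\nu=Y'+\nu'$, with base points $a,a'\in P$. Then $Y$ and $Y'$ are the orthogonal projections of $z$ to $L_a$ and $L_{a'}$. So it suffices to exclude $a\ne a'$. By symmetry and scaling, assume $|Y'|\ge|Y|=1$.

Both $Y$ and $Y'$ make an angle at most $\arctan(1/\sqrt7)$ with $z$. Since both lie in $N_0$,
$$\tfrac34\le\langle Y,Y'/|Y'|\rangle\le1-\tfrac37(1-Z).$$
Thus $Z\ge\frac5{12}>\frac13$. By (5), $0<S<\frac15$, and consequently $1-Z\ge\frac{10}3S$.

Put $E=1-Z^2>0$. We claim that
$$(1-Z\zeta)^2+S\le E,\qquad 8ZS\le E. \tag{10}$$
For the first inequality, note that $0\le1-Z\zeta\le(1-Z)(1+Z/2)$ and $(1-Z)(1+Z/2)^2\le1$. So $(1-Z\zeta)^2\le1-Z$, while $S\le\frac3{10}(1-Z)\le Z(1-Z)$. For the second,
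$$E/S-8Z=4(1-Z)-\tfrac{10}3S(1+Z)\ge0 .$$

Write $z=(z_1,z_2)$, $t=|\nu|$ and $\omega=\lambda\rho\langle w,\varepsilon\rangle/\sigma$. Then $|\omega|\le|w|$. The projection of $z_1=rx-\lambda\rho w/\sigma$ to the complex line $a'$ has squared length at most
$$r^2(1-S)-2r\omega\sin d\cos d+S|w|^2 .$$
The vector $z_2-\rho f(x)$ is orthogonal to $f(x)$ and has length at most $t$. So (6) and (7) give
$$\langle z_2,i(a')\rangle^2\le\rho^2Z^2+2Z\zeta\, r\omega\sin d\cos d+8\rho ZS|\eta|+t^2E .$$
Add these two bounds, complete the square in $r\sin d$, and use (10):
$$\begin{aligned}|Y'|^2-1&\le-r^2S-2r\omega\sin d\cos d\,(1-Z\zeta)+S|w|^2+8\rho ZS|\eta|+(t^2-\rho^2)E\\&\le\big((1-Z\zeta)^2+S\big)|w|^2+8\rho ZS|\eta|+(t^2-\rho^2)E\\&\le E\big(|w|^2+\rho|\eta|+t^2-\rho^2\big)\\&\le E\big(2t^2-\tfrac34\rho^2\big)\le E\big(\tfrac27-\tfrac9{28}\big)<0 .\end{aligned}$$
This contradicts $|Y'|\ge1$. $\square$

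### 4.4. The calibration

On the tube of Lemma 6, regard $R$ and $\alpha$ as functions of $z=Y+\nu$ through $Y$. Put $t=|\nu|/R$, and for $r>0$ put $\Pi(z)=X(x)\in M_f$. Define
$$u=\tfrac{35}8\sin^2\alpha-1\in[-1,\tfrac32],\qquad h=\tfrac19(1+u)(3-2u)(3-u),\qquad g=(1-2t^2)(1-7t^2).$$
Set
$$\tau=\tfrac16R^6\,h\,g\;\Pi^*\mathrm{vol}_{M_f}$$
on the tube, and $\tau=0$ elsewhere.

*Regularity.* Up to a constant, $\mathrm{vol}_{M_f}$ is $\langle Jx,dx\rangle\wedge\pi^*\mathrm{vol}_P$. The form $r^2\langle Jx,dx\rangle$ is smooth in the variable $rx\in\mathbb C^3$, and $h$ contains the factor $1+u=35r^2/(8R^2)$. So $\tau$ is smooth across $r=0$.

It vanishes on the boundary of the tube, where $u=\frac32$ or $t^2=\frac17$, and its coefficients are homogeneous of degree one. Hence $\tau$ is Lipschitz. On $M_f$ we have $u=t=0$, so $\tau|_{M_f}=\mathrm{vol}_{M_f}/6$.

*The norm of $d\tau$.* It suffices to work at $R=1$, $r>0$, $t>0$. On $N$, the pull-back of $\mathrm{vol}_{M_f}$ is $W^{-1}e^0\wedge\dots\wedge e^4$, where
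$$W^2=\frac{r^2\sigma^8}{c^2\sigma_0^8}=(1+u)\Big(1-\frac u4\Big)^4 .$$
The differential of $z\mapsto Y$ is $(I-\mathcal A)^{-1}$ on $T_YN$ and zero on the normal space. Let $\Omega$ be the pull-back of $e^0\wedge\dots\wedge e^4$ by this map. Since $\mathcal AY=0$ and $\mathcal A(e_\alpha,e_\alpha)=0$,
$$|d\alpha\wedge\Omega|^2=\frac1{\det(I-\mathcal A)^2},\qquad|\Omega|^2=\frac{|(I-\mathcal A)e_\alpha|^2}{\det(I-\mathcal A)^2}=\frac{1+|\mathcal Ae_\alpha|^2}{\det(I-\mathcal A)^2}.$$

The covectors $dR$ and $d|\nu|$ are orthonormal, and they are orthogonal to all factors of $d\alpha\wedge\Omega$. Moreover
$$d\tau=W^{-1}\Big[h\big(g-\tfrac16tg'\big)\,dR+\tfrac16hg'\,d|\nu|+\tfrac16h_\alpha g\,d\alpha\Big]\wedge\Omega .$$
Put $\Gamma=(g-tg'/6)^2+(g'/6)^2$. For $t^2\le\frac17$ we have $g\ge0\ge g'$, so $g^2\le\Gamma$. Therefore
$$|d\tau|^2\le\frac{h^2+h_\alpha^2/36}{W^2}\cdot\frac{\Gamma\,(1+|\mathcal Ae_\alpha|^2)}{\det(I-\mathcal A)^2}. \tag{11}$$

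For the first factor, use $u_\alpha^2=\frac12(1+u)(27-8u)$ and $h_u=-\frac29u(7-3u)$. Expanding gives
$$W^2-h^2-\frac{h_\alpha^2}{36}=\frac{5u^2(1+u)(864-592u+69u^2)}{186624}.$$
The quadratic $864-592u+69u^2$ decreases on $[-1,\frac32]$ and equals $\frac{525}4$ at $u=\frac32$. So the first factor of (11) is at most $1$.

For the second factor, $t^2\le\frac17$ gives
$$\Gamma=1-3t^2-\tfrac{32}3t^4+\tfrac{280}9t^6+\tfrac{196}9t^8\le1-3t^2-\tfrac{52}9t^4 .$$
Since $t^2=\frac7{16}\kappa^2$, we get
$$\Gamma\le1-\tfrac54\kappa^2-\kappa^4\le1-\kappa^2-\kappa^3 .$$
By (9), the second factor of (11) is also at most $1$.

By Lemma 3, the standard $(5,4,4)$ cone is area-minimizing. The cases $k=2$ are covered by [HL, XYZ2], and Type (II) by [XYZ1]. **This proves Theorem A.**

### 4.5. There is only one cone of this type

**Lemma 7.** *Every LOMSE $f$ of type $(5,4,4)$ is $f_0$ followed by a linear isometric embedding.*

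*Proof.* Extend $f$ and $f_0$ to harmonic polynomial maps of bidegree $(2,2)$ on $\mathbb C^3$. It suffices to show that
$$D(x,y)=\langle f(x),f(y)\rangle-\langle f_0(x),f_0(y)\rangle$$
vanishes.

For both immersions, points of $P$ at distance $d$ have squared chordal distance $\lambda^2d^2+O(d^4)$. So the homogeneous quartic $D(x,\cdot)$ vanishes to fourth order along $\mathbb Cx$. It therefore depends only on the component of $y$ orthogonal to $\mathbb Cx$. Thus $D(x,y+\xi x)=D(x,y)$ for all $\xi\in\mathbb C$, and by symmetry $D(x+\xi y,y)=D(x,y)$.

These operations generate $SL_2(\mathbb C)$. Hence $D(x,y)=\Psi(x\wedge y)$ for a smooth function $\Psi$ on $\Lambda^2\mathbb C^3\setminus\{0\}$. Its restriction to the unit sphere descends to $\mathbb P(\Lambda^2\mathbb C^3)\cong\mathbb{CP}^2$.

Every complex 2-plane in $\Lambda^2\mathbb C^3$ has the form $x\wedge H_x$ with $|x|=1$. On such a plane $\Psi$ is a harmonic quartic. So on every projective line, $\Psi$ satisfies the eigenvalue equation with eigenvalue $4\cdot6=24$.

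Through each point of $\mathbb{CP}^2$ pass two orthogonal totally geodesic projective lines. Therefore $\Delta\Psi=-48\Psi$. The spectrum of $\mathbb{CP}^2$ is $0,12,32,60,\dots$, so $\Psi=0$. $\square$

*Proof of Theorem B.* For $n\ge7$, use (3). For $n\le5$, a Type (I) cone either has $k=2$ or is congruent to the standard $(5,4,4)$ cone. In both cases it is area-minimizing, and hence stable. Type (II) cones are unstable by [NZ, Theorem 1.1]. $\square$

## 5. Proof of Theorem C

Fix $(n,p)$ with $n\ge7$, so that $p\ge4$. All limits are taken as $k\to\infty$. Put $D_k=\dim V_k\asymp k^{p-1}$.

**Step 1: $\dim\mathcal U=O(k^p)$.** A symmetric operator $E$ is orthogonal to $\mathcal U$ if and only if the functions
$$\langle Ef_0,f_0\rangle\qquad\text{and}\qquad\langle E\,\xi f_0,\xi'f_0\rangle$$
vanish. Here $\xi,\xi'$ run over a fixed basis of the Lie algebra of $G$, acting as vector fields.

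These vector fields preserve $V_k$. So each of these functions is a polynomial of degree $2k$ on $S^n$ that is constant on fibres. Such polynomials lie in $V_0\oplus V_2\oplus\dots\oplus V_{2k}$, which has dimension $O(k^p)$. The number of functions does not depend on $k$, and the claim follows.

**Step 2: averaging.** Let $\Lambda$ be the orthogonal projection of $V\otimes V$ onto $\mathcal U$. It commutes with the diagonal action of $G$. By irreducibility, $\int_G\gamma\varphi\otimes\gamma\varphi\,d\gamma=I/D_k$ for every unit $\varphi\in V$. So for unit vectors $\varphi,\psi$,
$$\int_G\langle\varphi,\gamma\psi\rangle^2d\gamma=\frac1{D_k},$$
$$\int_G|\Lambda(\varphi\otimes\gamma\psi)|^2d\gamma=\int_G\!\int_G|\Lambda(\gamma'\varphi\otimes\gamma\psi)|^2d\gamma\,d\gamma'=\frac{\dim\mathcal U}{D_k^2}=O(k^{2-p}).$$

Fix $x\in S^n$ and an orthonormal basis $\varepsilon_1,\dots,\varepsilon_p$ of $H_x$. The vectors $\varphi_0=f_0(x)$ and $\varphi_j=df_0(\varepsilon_j)/\lambda$ are orthonormal. The integral over $G$ of
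$$F_k(\gamma)=\sum_{j,l=0}^p\Big(\langle\varphi_j,\gamma\varphi_l\rangle^2+|\Lambda(\varphi_j\otimes\gamma\varphi_l)|^2\Big)$$
tends to $0$. Averaging over the ball about the identity with Haar measure $(\int F_k)^{1/2}$, we find $\gamma_k\to1$ with $F_k(\gamma_k)\to0$.

**Step 3: the immersion.** Put $\psi_j=\gamma_k\varphi_j$ for $j<p$, and $\psi_p=-\gamma_k\varphi_p$. Let
$$E=\sum_{j=0}^p(\varphi_j\otimes\psi_j+\psi_j\otimes\varphi_j).$$
The Gram matrix of the $2p+2$ vectors $\varphi_j,\psi_j$ tends to the identity. Together with Step 2, this gives
$$\|E\|\to1,\qquad E(\varphi_j-\psi_j)=-(\varphi_j-\psi_j)+o(1),\qquad|\Lambda E|\to0 .$$

Choose positive numbers $t_k\to1$ with $t_k\|E-\Lambda E\|<1$. Then $Q=I+t_k(E-\Lambda E)$ belongs to $\mathcal L$, and
$$|Q^{1/2}(\varphi_j-\psi_j)|^2=\langle Q(\varphi_j-\psi_j),\varphi_j-\psi_j\rangle\to0\qquad(0\le j\le p). \tag{12}$$

Take $f=f_Q$, $X=X(x)$ and $X'=X(\gamma_kx)$. By (12) with $j=0$, we have $|X-X'|\to0$.

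An orthonormal frame of the cone at $X$ consists of $X$, vertical vectors $(v_a,0)$, and the vectors $(c\varepsilon_j,\lambda sQ^{1/2}\varphi_j)/\sigma_0$. Since $\gamma_k$ preserves the orientation of $S^n$, the frame
$$X',\qquad(\gamma_kv_a,0),\qquad(c\gamma_k\varepsilon_j,\ \lambda sQ^{1/2}\gamma_k\varphi_j)/\sigma_0$$
at $X'$ defines the same orientation of the cone.

Now $\gamma_k\to1$ and $c/\sigma_0\to0$. By (12), corresponding frame vectors differ by $o(1)$, except for the last pair, whose sum is $o(1)$. So the oriented unit tangent $(n+1)$-vectors $\vec T,\vec T'$ of the cone at $X,X'$ satisfy
$$\epsilon_k:=|X-X'|+|\vec T+\vec T'|\to0 .$$

**Step 4: a competitor.** By Lemma 2, the second fundamental form of $\mathbf C_f\cap\{R\ge\frac12\}$ has length at most $2\sqrt n$ on unit vectors. We apply the usual local graph representation, whose constants do not depend on the codimension.

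There are $r_0,C>0$, depending only on $n$, with the following property. For large $k$, the sheets through $X$ and $X'$ contain graphs of maps $u,u'$ over the ball of radius $r_0$ about $X$ in the tangent plane at $X$. In coordinates $y$ centred at $X$,
$$\|Du\|+\|Du'\|\le C,\qquad|u(y)|+|u'(y)|\le C(|y|^2+\epsilon_k).$$
The two graphs project to this plane with opposite orientations. They are therefore disjoint, because $\mathbf C_f\setminus\{0\}$ is embedded and oriented.

Over the ball of radius $r\le r_0$, their total mass is at least $2\omega_{n+1}r^{n+1}$, where $\omega_{n+1}$ is the volume of the unit ball. Their sum has the same boundary as the suitably oriented ruled cylinder
$$\{(y,(1-t)u(y)+tu'(y)):|y|=r,\ 0\le t\le1\}.$$
This cylinder has mass at most $C'r^n(r^2+\epsilon_k)$, with $C'=C'(n)$.

Fix $r\le r_0$ with $C'r<\omega_{n+1}$, and then take $k$ large. Replacing the two graphs by the cylinder strictly decreases mass. So $\mathbf C_{f_Q}$ is not area-minimizing.

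**Step 5: noncongruent minimizers.** All the embeddings $X_Q=(cx,sf_Q)$ induce the same metric $\mathbf g$ on $S^n$. Their components lie in the $n$-eigenspace $\mathcal E$ of $\mathbf g$. The map
$$Q\mapsto\langle X_Q(\cdot),X_Q(\cdot)\rangle\in\mathcal E\otimes\mathcal E$$
is affine and injective. Congruent cones give points in the same orbit of $\operatorname{Isom}(S^n,\mathbf g)$, a compact group of dimension at most $n(n+1)/2$.

By Step 1, $\dim\mathcal L=\frac12D_k(D_k+1)-O(k^p)\to\infty$. So for large $k$, every congruence class has measure zero in $\mathcal L$. The neighbourhood of $I$ given by Theorem A therefore meets uncountably many classes. $\square$

## 6. Proof of Corollary D

We use two known theorems.

* A stationary Lipschitz graph over a smooth strictly convex domain, with smooth boundary values, is smooth near the boundary. This is [LO, Theorem 2.3], which rests on Allard's boundary regularity theorem.
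* An area-minimizing integral current in Euclidean space is, in the interior, a real-analytic submanifold outside a closed set of codimension at least two in the current [A].

Let $\Sigma$ be a stationary Lipschitz graph over the unit ball with boundary values $(s/c)f$. Then $\partial\Sigma=c^{-1}M_f$. As in [LO], apply the first variation formula to the position field. With $\mathbf n$ the outer conormal,
$$(n+1)\operatorname{Vol}(\Sigma)=\int_{\partial\Sigma}\langle z,\mathbf n\rangle\le c^{-1}\operatorname{Vol}(\partial\Sigma)=(n+1)\operatorname{Vol}(\mathbf C_f\cap B_{1/c}).$$
Since $\mathbf C_f$ is area-minimizing, so is the entire graph $\widetilde\Sigma=\Sigma\cup(\mathbf C_f\setminus B_{1/c})$.

The singular set of $\widetilde\Sigma$ has dimension at most $n-1$, so it does not disconnect $\mathbf C_f\setminus\{0\}$. The two graphs agree outside a compact set. Analytic continuation therefore gives $\mathbf C_f\subset\widetilde\Sigma$. Both are graphs over $\mathbb R^{n+1}$, so they are equal. $\square$
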